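\documentclass{article}
\title{Spectral multiplier estimates on manifolds with ends of varying dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label={\upshape (\roman*)}}
\numberwithin{equation}{section}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\maketitle

\begin{abstract}
We prove a Mikhlin--H\"ormander multiplier theorem, including the weak type $(1,1)$ estimate, for the Laplacian on a connected sum of manifolds $\R^{n_i}\times\Sigma_i$, where the $\Sigma_i$ are closed and the $n_i\geq1$ are arbitrary. If the $n_i$ are not all equal, the Riemannian measure is not doubling, and earlier scale invariant multiplier theorems required holomorphic multipliers. Our theorem requires $s>N/2$ derivatives, where $N$ is the dimension of the manifold, and this threshold is optimal. We also obtain a multiplier theorem of finite order for all connected sums of doubling manifolds with Gaussian upper bounds. The proof treats the compact junction as a single point, following the analysis of Brownian motion with varying dimension.
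\end{abstract}

\section{Introduction}\label{intro}
Let $L=-\Delta$ be the Laplacian of a complete Riemannian manifold. The operator $F(\sqrt L)$ is bounded on $L^2$ whenever $F$ is bounded, and a basic problem of harmonic analysis is to decide how smooth $F$ must be for it to act on $L^p$. On $\R^N$, H\"ormander \cite{H1} showed that $s>N/2$ derivatives suffice when they are measured in a scale invariant way. Theorems of this type were later proved on closed manifolds \cite{SS}, on Lie groups of polynomial growth \cite{A} and on doubling spaces with Gaussian heat kernel bounds \cite{DOS}.

To state them, fix $\eta\in C_c^\infty(0,\infty)$ with $\eta\not\equiv0$. For $F:(0,\infty)\to\C$ and non-integer $s>0$, put
$$\|F\|_{s,\infty}:=\sup_{t>0}\|\eta F(t\,\cdot)\|_{C^s},\qquad \|F\|_{s,2}:=\sup_{t>0}\|\eta F(t\,\cdot)\|_{H^s}.$$
Another choice of $\eta$ gives equivalent norms. We always extend $F$ to an even function with $F(0)=0$. The usual assumptions on the volume $V(x,r)$ of balls and on the heat kernel $p(t,x,y)$ are
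\begin{align}
V(x,R)&\leq C(R/r)^nV(x,r)&&\text{for all }x\text{ and }R\geq r>0,\label{D}\\
p(t,x,x)&\leq C/V(x,\sqrt t)&&\text{for all }x\text{ and }t>0.\label{U}
\end{align}
Together they imply the Gaussian upper bound for $p(t,x,y)$ \cite{G1}.

\begin{Thm}\label{known}
$[{\rm I}]$ {\rm (\cite[Theorem 3.1]{DOS})} Assume \eqref{D} and \eqref{U}, and let $s>n/2$. Then $\|F(\sqrt L)\|_{L^1\to L^{1,\infty}}\leq C\|F\|_{s,\infty}$.\\
$[{\rm II}]$ {\rm (\cite{SS}, see also \cite[Section 7]{DOS})} On a closed manifold of dimension $N$, for $s>N/2$, we have $\|F(\sqrt L)\|_{L^1\to L^{1,\infty}}\leq C\|F\|_{s,2}$.
\end{Thm}

These proofs use Calder\'on--Zygmund theory, and hence the doubling condition \eqref{D}. That condition is lost when two spaces with different volume growth are glued together. The standard example is $\R^m\#(\R^{m'}\times S^{m-m'})$ with $m>m'$, whose heat kernel was estimated by Grigor'yan and Saloff-Coste \cite{GS} and, in the recurrent case, in their joint work with Ishiwata \cite{GIS}.

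Several parts of harmonic analysis have been carried over to such manifolds. For $m>m'\geq3$, Duong, Li and Sikora \cite{DLS} treated maximal functions, and Bui, Duong, Li and Wick \cite{BDLW} proved the weak type $(1,1)$ estimate for multipliers of Laplace transform type. Riesz transforms were studied in \cite{HS,HNS,LSW}. The multipliers in \cite{BDLW} are holomorphic in a sector, as are those in the general $L^p$ theory of symmetric contraction semigroups \cite{CD}. Multiplier theorems of finite order are known on asymptotically conic manifolds \cite{GHS}, which may have several ends but are doubling. To our knowledge, it has remained open whether Theorem \ref{known} has an analogue, with any finite $s$, when the ends have different dimensions.

We answer this question in the following setting.

\begin{Def}\label{sum}
Let $M,M_1,\dots,M_\ell$ be complete, connected, non-compact Riemannian manifolds of dimension $N\geq2$. We write $M=M_1\#\cdots\#M_\ell$ if there are compact smooth domains $K\subset M$ and $K_i\subset M_i$ such that $M\setminus K$ is a disjoint union of open sets $E_i$ isometric to $M_i\setminus K_i$. The manifold $M$ has no boundary. We allow $M_i$ to have a boundary inside the interior of $K_i$, with the Neumann condition.

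We say that $M$ has product ends if $M_i=\R^{n_i}\times\Sigma_i$ for all $i$, where $1\leq n_i\leq N$, $\Sigma_i$ is closed and connected, and $\R^1$ stands for $[0,\infty)$. In this case we put $n_*:=\max_in_i$.
\end{Def}

Let $\mu$ be the Riemannian measure, and let $\jp{x}:=1+d(x,K)$ on $M$ and $\jp{x}:=1+d(x,K_i)$ on $M_i$. Objects on $M_i$ carry the index $i$. We fix $o_i\in K_i$ and write $V_i(r):=V_i(o_i,r)$. The notation $A\lesssim B$ means $A\leq CB$, where $C$ depends only on the manifolds and on the exponents, cutoff functions and compact sets that have been fixed.

Our main results are the next two theorems.

\begin{Thm}[{\bf Multiplier estimates I}]\label{product}
Let $M$ have product ends. Assume one of the following.
\begin{enumerate}
\item $q=\infty$ and $s>N/2$.
\item $q=2$ and $s>\max\{N,n_*+1\}/2$.
\end{enumerate}
Then $\|F(\sqrt L)\|_{L^1\to L^{1,\infty}}\lesssim\|F\|_{s,q}$, and $\|F(\sqrt L)\|_{L^p\to L^p}\lesssim\|F\|_{s,q}$ for each $p\in(1,\infty)$.
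\end{Thm}

On any $N$-dimensional manifold, the inequality $\|F(\sqrt L)\|_{L^p\to L^p}\lesssim\|F\|_{s,\infty}$ forces $s\geq N|1/p-1/2|$ (see \cite{KST} and \cite[Theorem 1.1]{MMN}). So the threshold in (i) is optimal for every $M$. If $n_*<N$, then (ii) is H\"ormander's original condition, again with the optimal threshold. The metric on $K$ is arbitrary and may have trapped geodesics. Theorem \ref{product} and interpolation with $L^2$ give the following.

\begin{Cor}
Let $M$ have product ends and let $1<p<\infty$.
\begin{enumerate}
\item If $\sigma>N|1/p-1/2|$, then $\|L^{iu}\|_{L^p\to L^p}\lesssim(1+|u|)^\sigma$ for $u\in\R$.
\item If $\delta>\max\{N-1,n_*\}/2$, then the Bochner--Riesz means $(1-L/\lambda)_+^\delta$ are of weak type $(1,1)$ and bounded on $L^p$, uniformly in $\lambda>0$.
\end{enumerate}
\end{Cor}

For general ends we need an exponent $\nu\geq0$ such that
\begin{equation}\label{nu}
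V_i(r)\lesssim(1+\jp{y}/r)^\nu\,V_i(y,r)\quad\text{for all }i,\ y\in M_i\text{ and }r\geq1.
\end{equation}
Under \eqref{D} we may always take $\nu=n$. For product ends, \eqref{D}, \eqref{U} and \eqref{nu} hold on each $M_i$ with $n=N$ and $\nu=0$.

\begin{Thm}[{\bf Multiplier estimates II}]\label{general}
Assume that each $M_i$ satisfies \eqref{D}, \eqref{U} and \eqref{nu}, and let $s>(n+\nu)/2+2$. Then $\|F(\sqrt L)\|_{L^1\to L^{1,\infty}}\lesssim\|F\|_{s,\infty}$, and $\|F(\sqrt L)\|_{L^p\to L^p}\lesssim\|F\|_{s,\infty}$ for each $p\in(1,\infty)$.
\end{Thm}

Here each end may be recurrent or transient, and we assume neither a Poincar\'e inequality nor connectedness of annuli. For example, $s>N+2$ suffices for every connected sum of manifolds with non-negative Ricci curvature. We do not claim that the threshold is optimal in Theorem \ref{general}, nor in Theorem \ref{product} (ii) when $n_*=N$. High frequencies are handled in Section \ref{highsec} by the localization method of \cite{CGT}. The resolvent near the junction is estimated in Sections \ref{jsec1} and \ref{jsec2}, and both theorems are proved in Section \ref{lowsec}.

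We close with a comment on the approach, which comes from the work of Chen and Lou \cite{CL} and Ooi \cite{O} on spaces joined at one point $a^*$. There the part of the heat kernel that passes through $a^*$ is the convolution of $p(\cdot,a^*,a^*)$ with two hitting distributions. After a Laplace transform in time, the pieces therefore interact only through the value of the resolvent at $a^*$. In \cite{O}, estimates are transferred from connected sums to such spaces. We go the other way and treat $K$ as a point. We replace the resolvent near $K$ by a constant, which turns it into a function on each $M_i$, and we show that the error is a controlled source with compact support. The effect of the junction is then an average of kernels of multipliers of $L_i$, based at points near $K_i$. These can be estimated on $M_i$, where doubling holds. Low energy resolvents on connected sums were used earlier, for real spectral parameters, in \cite{CCH,GIS,HS,HNS}. Here we need bounds up to the spectrum.

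\section{Preliminary}
From now on each $M_i$ satisfies \eqref{D}, \eqref{U} and \eqref{nu}. Note that $n\geq N$. We fix connected precompact open sets $U\Subset U_1\Subset U_2$ in $M$ with smooth boundaries and $\{\jp{x}\leq8\}\subset U$. We also fix a closed manifold $M_0$ containing an isometric copy of $U$. If $M$ has product ends, every ball of radius $3$ in $M$ is isometric to an open subset of one of the closed manifolds
\begin{equation}\label{closed}
M_0,\qquad(\R/10\mathbb Z)^{n_i}\times\Sigma_i\quad(1\leq i\leq\ell).
\end{equation}

We write $G(\xi)=\int\hat G(t)e^{it\xi}dt$. We use finite propagation speed in the following form \cite{CGT}. If $G$ is bounded and even and $\operatorname{supp}\hat G\subset(-\rho,\rho)$, then $G(\sqrt L)f$ is supported in the $\rho$-neighborhood of $\operatorname{supp}f$, and it depends only on $f$ and the geometry of that neighborhood. We fix an even Schwartz function $\psi\geq0$ with $\psi\geq1$ on $[-1,1]$ and $\operatorname{supp}\hat\psi\subset(-1,1)$.

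Let $e_y$ be the spectral measure of $\sqrt L$ at $y$, so that
$$G(\sqrt L)(y,y)=\int G\,de_y,\qquad\|G(\sqrt L)(\cdot,y)\|_2^2=\int|G|^2de_y.$$

\begin{Lem}\label{basic}
\begin{enumerate}
\item There is $\varepsilon>0$ such that $V_i(R)\gtrsim(R/r)^\varepsilon V_i(r)$ for $R\geq r>0$.
\item $e^i_y([0,\xi])\lesssim1/V_i(y,1/\xi)$ for $y\in M_i$ and $\xi>0$.
\item For $y\in M$ and $\rho,\xi\geq1$,
$$V(y,1)\gtrsim\jp{y}^{-\nu},\quad V(y,\rho)\lesssim\rho^{n+\nu}V(y,1),\quad e_y([0,\xi])\lesssim\frac{\xi^n}{V(y,1)}.$$
\item If $M$ has product ends, then $V(y,\rho)\lesssim\rho^{n_*}$ for $\rho\geq1$ and $e_y([l,l+1])\lesssim(1+l)^{N-1}$ for $l\geq0$.
\item $\|\psi(\sqrt L)f\|_1\lesssim\|f\|_1$ and $|\psi(\sqrt L)f(x)|\lesssim\jp{x}^\nu\|f\|_1$.
\end{enumerate}
\end{Lem}
\begin{proof}
Part (i) is the reverse doubling property of a connected non-compact doubling manifold. Part (ii) follows from $e^i_y([0,\xi])\lesssim p_i(\xi^{-2},y,y)$.

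The first bound in (iii) follows from \eqref{nu} with $r=1$. If $\rho\leq\jp{y}-1$, then $B(y,\rho)$ is a ball of some $M_i$, and the second bound follows from \eqref{D}. Otherwise $B(y,\rho)\subset\{\jp{x}\leq2\rho+1\}$, so $V(y,\rho)\lesssim\rho^n$, while $V(y,1)\gtrsim\rho^{-\nu}$. For the third bound, use $e_y([0,\xi])\leq\psi(\sqrt L/\xi)(y,y)$. By finite propagation speed the right side can be computed on one of $M_0,\dots,M_\ell$, where (ii) and \eqref{D} apply.

The volume bound in (iv) is clear. The function $G(\xi)=\psi(\xi-l)+\psi(\xi+l)$ is at least $1$ on $[l,l+1]$, and $G(\sqrt L)(y,y)$ can be computed on one of the manifolds \eqref{closed}. On a closed manifold the bound for unit intervals holds by \cite{H2}, and it gives $G(\sqrt L)(y,y)\lesssim(1+l)^{N-1}$.

Finally, $\psi(\sqrt L)(x,y)$ vanishes for $d(x,y)\geq1$. By (iii), its $L^2$ norm in $x$ is $\lesssim V(y,1)^{-1/2}$ and its absolute value is $\lesssim(V(x,1)V(y,1))^{-1/2}$. This proves (v).
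\end{proof}

In particular $M$ has infinite volume and polynomial volume growth. Hence $L$ has no kernel in $L^2$ and $M$ is stochastically complete \cite{G2}. The operators $L_i$ have no kernel either.

Next we decompose a multiplier according to the distance of propagation. Take an even $\vartheta\in C_c^\infty(-1,1)$ with $\vartheta=1$ on $[-1/2,1/2]$. For $\rho\in\{1,2,4,\dots\}$, define $F^\rho$ by
$$\widehat{F^1}(t)=\vartheta(t)\hat F(t),\qquad\widehat{F^\rho}(t)=\bigl(\vartheta(t/\rho)-\vartheta(2t/\rho)\bigr)\hat F(t)\quad(\rho\geq2).$$
If $F$ is bounded and continuous away from $0$, the partial sums of $\sum_\rho F^\rho$ converge boundedly to $F$ there. So $F(\sqrt L)=\sum_\rho F^\rho(\sqrt L)$ strongly on $L^2(M)$, and likewise on $L^2(M_i)$.

\begin{Lem}\label{symbol}
Let $\zeta\in\C$ with $|\Im\zeta|\leq1/\rho$.
\begin{enumerate}
\item For $\rho\geq2$, $|F^\rho(\zeta)|\lesssim(1+\rho|\zeta|)^{-s}\|F\|_{s,\infty}$.
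\item For $\rho\geq1$ and each $m$, $|F^\rho(\zeta)|\lesssim\bigl(1+\rho\operatorname{dist}(\Re\zeta,\operatorname{supp}F)\bigr)^{-m}\|F\|_\infty$.
\end{enumerate}
\end{Lem}
\begin{proof}
Write $\zeta=\xi+iy/\rho$. Then $F^\rho(\zeta)=\int F(\xi-v/\rho)\Psi_y(v)dv$, where $\{\Psi_y\}_{|y|\leq1}$ is bounded in the Schwartz class. This gives (ii). For $\rho\geq2$ all moments of $\Psi_y$ vanish, so for $\xi\neq0$ we may subtract from $F$ its Taylor polynomial of degree $\lfloor s\rfloor$ at $\xi$. The remainder is $\lesssim(|v|/\rho|\xi|)^s\|F\|_{s,\infty}$. Indeed, this follows from the H\"older condition if $|v|\leq\rho|\xi|/2$, and from a bound on each term otherwise. Together with (ii), this gives (i).
\end{proof}

For $\Re k>0$, let $R(k):=(L+k^2)^{-1}$ and $R_i(k):=(L_i+k^2)^{-1}$. Taking the real part of $(\xi^2+k^2)\bar k/|k|$, we get
\begin{equation}\label{angle}
|\xi^2+k^2|\geq\frac{\Re k}{|k|}\,(\xi^2+|k|^2)\quad\text{for }\xi\in\R.
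\end{equation}
If $F$ has compact support, then $F^\rho$ is even, entire and rapidly decreasing in horizontal strips. The residue theorem on the strip $|\Re k|\leq1/\rho$ gives
\begin{equation}\label{contour}
F^\rho(\sqrt L)=\frac1\pi\int_\R F^\rho(ik)\,kR(k)\,d\tau,\qquad k=\frac1\rho+i\tau.
\end{equation}
The same formula holds for $L_i$. We also use the interior elliptic estimate
\begin{equation}\label{interior}
\|v\|_{C^1(\overline{W'})}\lesssim\|v\|_{L^1(W)}+\|(L+k^2)v\|_{L^\infty(W)},
\end{equation}
valid for fixed precompact open sets $W'\Subset W$, uniformly in $|k|\leq1$.

The next lemma collapses the junction to a point, at which the resolvent is given a value $c$.

\begin{Lem}\label{collapse}
Let $\chi\in C^\infty(M)$ vanish near $K$ and equal $1$ outside a compact set. Regard $\chi_i:=\chi{\bf 1}_{E_i}$ also as a function on $M_i$. Let $f\in L^2(M)$, $u=R(k)f$ and $c\in\C$. Then, on $M_i$,
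$$c+\chi_i(u-c)=R_i(k)(\chi_if+g_i),\qquad g_i:=[L,\chi_i](u-c)+k^2c\,(1-\chi_i).$$
\end{Lem}
\begin{proof}
The left side belongs to $L^2(M_i)$ and is constant near $K_i$. Applying $L_i+k^2$ to it gives $\chi_if+g_i\in L^2(M_i)$. Since $M_i$ is complete, the left side lies in the domain of $L_i$.
\end{proof}

\section{High frequency estimate}\label{highsec}
\begin{Prop}\label{high}
Fix $k_0>0$. The weak type $(1,1)$ estimates in Theorems \ref{product} and \ref{general} hold for all $F$ that vanish on $[-k_0/4,k_0/4]$.
\end{Prop}
\begin{proof}
We normalize the norm of $F$ to be $1$. We first show that
\begin{equation}\label{far}
\sum_{\rho\geq2}\sup_y\|F^\rho(\sqrt L)(\cdot,y)\|_1\lesssim1.
\end{equation}
{\bf Step 1} (the case $q=\infty$) In both theorems we have $s>(n+\nu)/2$. Lemma \ref{symbol} gives $|F^\rho(\xi)|\lesssim\rho^{-s}(1+|\xi|)^{-s}$. By the Cauchy--Schwarz inequality and Lemma \ref{basic} (iii),
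$$\|F^\rho(\sqrt L)(\cdot,y)\|_1\lesssim V(y,\rho)^{1/2}\rho^{-s}V(y,1)^{-1/2}\lesssim\rho^{(n+\nu)/2-s}.$$
This proves \eqref{far}.

\noindent{\bf Step 2} (the case $q=2$) Write $F=\sum_tF_t$, where $t\gtrsim1$ is dyadic, $F_t$ is even and supported in $\{t/2\leq|\xi|\leq2t\}$, and $\|F_t(t\,\cdot)\|_{H^s}\lesssim1$. Put $G:=F_t^\rho$. Plancherel's theorem gives $\|G\|_2^2\lesssim t(t\rho)^{-2s}$ and $\|G'\|_2\leq\rho\|G\|_2$. Hence
$$\sum_{l=0}^\infty\sup_{[l,l+1]}|G|^2\leq\|G\|_2^2+2\|G\|_2\|G'\|_2\lesssim\rho t(t\rho)^{-2s}.$$
For $\xi\geq4t$, Lemma \ref{symbol} (ii) gives $|G(\xi)|\lesssim(\rho\xi)^{-m}$ for each $m$. By Lemma \ref{basic} (iv), it follows that $\int|G|^2de_y\lesssim\rho t^N(t\rho)^{-2s}$, and then
$$\|G(\sqrt L)(\cdot,y)\|_1\lesssim t^{N/2-s}\rho^{(n_*+1)/2-s}.$$
Summing over $t$ and $\rho$ proves \eqref{far}.

\noindent{\bf Step 3} (the local part) Step 1 also applies on $M_0,\dots,M_\ell$, and Step 2 applies on the manifolds \eqref{closed}. By Theorem \ref{known}, the multiplier $F^1=F-\sum_{\rho\geq2}F^\rho$ is therefore of weak type $(1,1)$ on the respective manifolds.

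If $q=\infty$, split $f$ into its restrictions to $\{\jp{x}\leq3\}$ and to the sets $E_i\cap\{\jp{x}>3\}$. On each piece, $F^1(\sqrt L)$ acts as it does on one of $M_0,\dots,M_\ell$. If $q=2$, split $f$ into disjointly supported pieces in the unit balls around a maximal $1$-separated set. On each piece, $F^1(\sqrt L)$ acts as it does on one of the manifolds \eqref{closed}, and the supports of the images have bounded overlap. In both cases $F^1(\sqrt L)$ is of weak type $(1,1)$ on $M$.
\end{proof}

\section{Junction estimate (general ends)}\label{jsec1}
For a bounded function $g$ that vanishes outside $U$, we put
$$[g]_k:=\|g\|_\infty+|k|^{-2}\Bigl|\int g\,d\mu\Bigr|.$$
The second term allows us to treat recurrent and transient manifolds together.

\begin{Prop}\label{J1}
For such $g$, for $y\in M$, and for $\Re k>0$ with $|k|\leq1$, we have
$$|R(k)g(y)|\lesssim\Bigl(\frac{|k|}{\Re k}\Bigr)^2(1+|k|\jp{y})^{\nu/2}\,[g]_k.$$
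\end{Prop}
\begin{proof}
We may assume that $g$ is real and $[g]_k\leq1$. Put $\kappa:=|k|$, $\theta:=\Re k/|k|$ and $\mathcal E_\kappa(v):=\|\nabla v\|_2^2+\kappa^2\|v\|_2^2$. Let $h$ minimize $\mathcal E_\kappa$ among the functions in $H^1(M)$ that equal $1$ on $U_1$, and let $\Phi:=\mathcal E_\kappa(h)$. Thus $h$ is the Laplace transform of the hitting time of $U_1$, and $0<\Phi\lesssim1$.

\noindent{\bf Step 1} (real parameter) We show that
\begin{equation}\label{real}
|R(\kappa)g|\lesssim h.
\end{equation}
By the maximum principle, it suffices to bound $R(\kappa)g$ on $\overline{U_1}$. Write $g=g_0+\kappa^2b{\bf 1}_U$ with $\int g_0\,d\mu=0$ and $|b|\lesssim1$. Since $\kappa^2R(\kappa)$ is a contraction on $L^\infty$, we only have to consider $u_0:=R(\kappa)g_0$. The Poincar\'e inequality on $U$ gives
$$\mathcal E_\kappa(u_0)=\int g_0u_0\,d\mu\lesssim\|\nabla u_0\|_2,$$
so $\|\nabla u_0\|_2\lesssim1$. Moreover $\|Lu_0\|_\infty=\|g_0-\kappa^2u_0\|_\infty\lesssim1$. By the Poincar\'e inequality on $U_2$ and \eqref{interior}, the oscillation of $u_0$ on $\overline{U_1}$ is $\lesssim1$.

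It remains to see that $u_0$ has a zero in $\overline{U_1}$. If not, it has a strict sign there, and by the maximum principle it does not change sign on $M$. This is impossible, because stochastic completeness gives $\kappa^2\int u_0\,d\mu=\int g_0\,d\mu=0$.

\noindent{\bf Step 2} (complex parameter, near the junction) We claim that
\begin{equation}\label{cap}
\Phi\|v\|_{L^2(U_2)}^2\lesssim\mathcal E_\kappa(v)\quad\text{for }v\in H^1(M).
\end{equation}
Let $c$ be the mean of $v$ on $U_2$, and take $\varphi\in C_c^\infty(U_2)$ with $\varphi=1$ on $U_1$. We have $\|v-c\|_{L^2(U_2)}\lesssim\|\nabla v\|_2$. The function $v-\varphi(v-c)$ equals $c$ on $U_1$, so
$$|c|^2\Phi\leq\mathcal E_\kappa(v-\varphi(v-c))\lesssim\mathcal E_\kappa(v).$$
Since $\Phi\lesssim1$, this proves \eqref{cap}.

Let $u:=R(k)g$ and $v:=u-R(\kappa)g=(\kappa^2-k^2)R(k)R(\kappa)g$. By the spectral theorem, \eqref{angle} and \eqref{real},
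$$\mathcal E_\kappa(v)\leq4\theta^{-2}\kappa^2\|R(\kappa)g\|_2^2\lesssim\theta^{-2}\kappa^2\|h\|_2^2\leq\theta^{-2}\Phi.$$
Thus $\Phi$ cancels in \eqref{cap}, and $\|v\|_{L^2(U_2)}\lesssim\theta^{-1}$. By \eqref{real} and \eqref{interior}, we obtain
\begin{equation}\label{near}
|u|\lesssim\theta^{-1}\quad\text{on }\overline{U_1}.
\end{equation}
{\bf Step 3} (complex parameter, in an end) Regard $E:=E_i\setminus\overline{U_1}$ as an open subset of $M_i$, and let $R_E$ be its Dirichlet resolvent. Comparing $h$ on $E$ with $\min\{1,(2-\kappa\,d(\cdot,U_1))_+\}$, we get
$$\kappa^2\|h\|_{L^2(E)}^2\lesssim\kappa^2V_i(1/\kappa).$$
Let $w\in H^1(E)$ solve $(L+\kappa^2)w=0$ with $w=u$ on $\partial E$. By \eqref{near} and the maximum principle, $|w|\lesssim\theta^{-1}h$. We have $u=w+(\kappa^2-k^2)R_E(k)w$ on $E$. Put $S:=(\kappa^2-k^2)R_E(\kappa)$ and fix an integer $m>n/4$. The resolvent identity gives
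\begin{equation}\label{iterate}
u=\sum_{j=0}^mS^jw+S^mw',\qquad w':=(\kappa^2-k^2)R_E(k)w.
\end{equation}
Since $\|S\|_{L^\infty\to L^\infty}\leq2$, the sum is $\lesssim\theta^{-1}$. By \eqref{angle},
$$\|w'\|_2\leq2\theta^{-1}\|w\|_2\lesssim\theta^{-2}V_i(1/\kappa)^{1/2}.$$
The kernel of $R_E(\kappa)$ is at most that of $R_i(\kappa)$. Hence Lemma \ref{basic} (ii) and \eqref{D} give
$$|S^mw'(y)|\lesssim\Bigl(\int\frac{de^i_y(\xi)}{(1+\xi^2/\kappa^2)^{2m}}\Bigr)^{1/2}\|w'\|_2\lesssim\theta^{-2}\Bigl(\frac{V_i(1/\kappa)}{V_i(y,1/\kappa)}\Bigr)^{1/2}.$$
The proposition now follows from \eqref{nu}, \eqref{near} and \eqref{iterate}.
\end{proof}

\section{Junction estimate (product ends)}\label{jsec2}
In this section $M$ has product ends. We show that the powers of $|k|/\Re k$ in Proposition \ref{J1} can then be removed for small $|k|$. Let $\lambda_i$ be the first positive eigenvalue of $\Sigma_i$, with $\lambda_i=\infty$ if $\Sigma_i$ is a point. Fix $k_1\in(0,1/2]$ with $k_1^2\leq\min_i\lambda_i/2$. Writing $|\Sigma_i|$ for the volume of $\Sigma_i$, define
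$$\gamma_i(k):=\begin{cases}1/(|\Sigma_i|k)&\text{if }n_i=1,\\ \log(1/k)/(2\pi|\Sigma_i|)&\text{if }n_i=2,\\ 0&\text{if }n_i\geq3.\end{cases}$$

\begin{Lem}\label{free}
Let $g$ be bounded and supported in a fixed compact subset of $M_i$. For $\Re k>0$ and $|k|\leq k_1$, the following hold.
\begin{enumerate}
\item $\|R_i(k)g\|_\infty\lesssim\|g\|_\infty+|\gamma_i(k)\int g\,d\mu|$.
\item $|R_i(k)g(o_i)-\gamma_i(k)\int g\,d\mu|\lesssim\|g\|_\infty$.
\item If $n_i\geq3$, then $|R_i(k)g(x)|\lesssim\|g\|_\infty/\jp{x}$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $P$ be the average over $\Sigma_i$. With $\Delta_0$ the Laplacian of $\R^{n_i}$, we have
$$|e^{-tL_i}(1-P)g|\lesssim e^{-\lambda_it}e^{t\Delta_0}\bigl(\sup\nolimits_{\Sigma_i}|g|\bigr).$$
Since $|e^{-k^2t}|\leq e^{\lambda_it/2}$, integration in $t$ gives $|R_i(k)(1-P)g(x)|\lesssim\|g\|_\infty e^{-c\jp{x}}$ for some $c>0$.

On $Pg$, extended evenly if $n_i=1$, the resolvent acts by convolution with
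$$G_k(x)=(2\pi)^{-n_i/2}(k/|x|)^{n_i/2-1}K_{n_i/2-1}(k|x|),$$
where $K_\alpha$ is the modified Bessel function. We use its standard bounds in the right half-plane. If $n_i\geq3$, then
$$|G_k(x)|\lesssim|x|^{2-n_i}(1+|k||x|)^{(n_i-3)/2},$$
which gives (iii), and hence (i) and (ii).

If $n_i=1$, then $G_k(x)=e^{-k|x|}/(2k)$. If $n_i=2$, then $G_k(x)=K_0(k|x|)/(2\pi)$. On bounded sets these equal $1/(2k)+O(1)$ and $(2\pi)^{-1}\log(1/k|x|)+O(1)$, respectively. This gives (ii), and (i) on bounded sets. For $|x|\geq1$, both kernels satisfy $|G_k(x)|\lesssim|\gamma_i(k)|$ and $|\nabla G_k(x)|\lesssim1$. So $G_k*Pg(x)=G_k(x)\int Pg+O(\|g\|_\infty)$ for large $|x|$, which completes (i).
\end{proof}

\begin{Prop}\label{J2}
There is $k_0\in(0,k_1]$ such that $\|R(k)g\|_\infty\lesssim[g]_k$ for all bounded $g$ vanishing outside $U$ and all $k$ with $\Re k>0$ and $|k|\leq k_0$.
\end{Prop}
\begin{proof}
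We use a compactness argument of the kind familiar from scattering theory.

\noindent{\bf Step 1} (reduction to a compact set) Let $u:=R(k)g$ and $A:=\sup_{U_2}|u|$. Fix $x_0\in K$. Apply Lemma \ref{collapse} with $c=u(x_0)$ and with a cutoff such that $\chi=0$ on $\overline U$ and $1-\chi\in C_c^\infty(U_1)$. Then $R_i(k)g_i$ equals $u$ on $E_i\setminus U_1$ and equals $c$ at $o_i$. By \eqref{interior},
\begin{equation}\label{source}
\|g_i\|_\infty\lesssim\|u-c\|_{C^1(\overline{U_1})}+|k|^2|c|\lesssim A+\|g\|_\infty.
\end{equation}
Lemma \ref{free} (ii) gives
\begin{equation}\label{flux1}
\gamma_i(k)\int_{M_i}g_i\,d\mu=c+O(\|g_i\|_\infty).
\end{equation}
Inserting these bounds in Lemma \ref{free} (i) and (iii), we get
\begin{equation}\label{global}
\|u\|_\infty\lesssim A+\|g\|_\infty,\qquad|u(x)|\lesssim\frac{A+\|g\|_\infty}{\jp{x}}\ \text{ on }E_i\text{ if }n_i\geq3.
\end{equation}
We also have $\int_M[L,\chi](u-c)\,d\mu=\int_M(1-\chi)Lu\,d\mu$ and $Lu=g-k^2u$. This gives the balance of fluxes
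\begin{equation}\label{flux2}
\sum_i\int_{M_i}g_i\,d\mu=\int_Mg\,d\mu+O(|k|^2A).
\end{equation}
{\bf Step 2} (the limit $k\to0$) By \eqref{global}, it suffices to prove $A\lesssim[g]_k$ for small $|k|$. If this fails, there is a sequence of pairs $(k,g)$ along which $k\to0$, $[g]_k\to0$ and $A=1$. By \eqref{global} and elliptic regularity, we may assume that $u$ converges in $C^1_{\rm loc}(M)$ to a bounded harmonic function $u_\infty$ with $\sup_{U_2}|u_\infty|=1$.

In the ends with $n_i\geq3$, $u_\infty$ tends to $0$ at infinity by \eqref{global}. The other ends are recurrent, so there $|u_\infty|$ is bounded by its values on $\partial E_i$. Hence $|u_\infty|$ attains its maximum on $M$. It follows that $u_\infty$ is a constant $c_\infty$ with $|c_\infty|=1$, and that $n_i\leq2$ for all $i$.

The first inequality in \eqref{source} now shows that $\|g_i\|_\infty\to0$. By \eqref{flux1} and \eqref{flux2},
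$$\sum_i\frac{c_\infty+o(1)}{\gamma_i(k)}=O(|k|^2).$$
Choose $j$ with $n_j=n_*$ and multiply by $\gamma_j(k)$. Each quotient $\gamma_j(k)/\gamma_i(k)$ has a finite non-negative limit, which is $1$ for $i=j$. On the other hand $|k|^2\gamma_j(k)\to0$. So $c_\infty=0$, which is a contradiction.
\end{proof}

\section{Low frequency estimate}\label{lowsec}
We now treat both theorems at once. For product ends, let $a:=0$ and take $k_0$ from Proposition \ref{J2}. For general ends, let $a:=2+\nu/2$, $n_*:=n$ and $k_0:=1/2$. Put $r_1:=\sup_{x\in U}\jp{x}$. In both cases $V_i(R)\lesssim(R/r)^{n_*}V_i(r)$ for $R\geq r\geq1$. By Propositions \ref{J1} and \ref{J2}, for $\rho\geq1$ and bounded $g$ vanishing outside $U$,
\begin{equation}\label{J}
|R(k)g(y)|\lesssim(\rho|k|)^a[g]_k\quad\text{if }\Re k=1/\rho,\ |k|\leq k_0,\ \jp{y}\leq\rho+r_1.
\end{equation}
In this section $\chi$ is a cutoff as in Lemma \ref{collapse} with $\chi=1$ on $\{\jp{x}\geq2\}$. For $r\in\{4,8,16,\dots\}$, let $A_i(r):=\{x\in E_i:r<\jp{x}\leq2r\}$.

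\begin{Prop}\label{low}
Let $s>n_*/2+a$. Let $F$ be supported in $[-k_0/2,k_0/2]$ with $\|F\|_{s,\infty}\leq1$. Let $f\in L^2(M)$ satisfy $\|f\|_1\leq1$ and $|f(x)|\leq\jp{x}^\nu$. Then the following hold.
\begin{enumerate}
\item If $c_F$ is the mean of $F(\sqrt L)f$ on $U$, then $\|F(\sqrt L)f-c_F\|_{L^1(U)}\lesssim1$.
\item For all $i$ and $r$, $\|F(\sqrt L)f-F(\sqrt{L_i})(\chi_if)\|_{L^2(A_i(r))}\lesssim V_i(r)^{-1/2}$.
\end{enumerate}
\end{Prop}
\begin{proof}
Put $b:=s-a$. Choose $\delta\in(0,1/2)$ with $b-2\delta>n_*/2$ and $2\delta<\varepsilon$, where $\varepsilon$ is as in Lemma \ref{basic} (i). We estimate each $F^\rho$ separately and write $k=1/\rho+i\tau$. On $E_i$, let
$$T^\rho f:=F^\rho(\sqrt L)f-F^\rho(\sqrt{L_i})(\chi_if).$$
{\bf Step 1} (truncations) Let $f_\rho:=f{\bf 1}_{\{\jp{y}\leq\rho+r_1\}}$. By finite propagation speed, replacing $f$ by $f_\rho$ changes neither $F^\rho(\sqrt L)f$ on $U$ nor $T^\rho f$ on $E_i$. For the same reason $T^\rho f(x)=0$ if $\jp{x}>\rho+2$. So $T^\rho f$ vanishes on $A_i(r)$ unless $r\leq2\rho$.

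We apply \eqref{contour} to $f_\rho$ on $M$ and to $\chi_if_\rho$ on $M_i$. If $|k|>k_0$, then
$$\rho|k|\leq2\bigl(1+\rho\operatorname{dist}(\tau,\operatorname{supp}F)\bigr),$$
so Lemma \ref{symbol} (ii) gives $|F^\rho(ik)|\lesssim(\rho|k|)^{-m}$ for each $m$. By \eqref{angle}, the operators $kR(k)$ and $kR_i(k)$ have norm at most $\rho$ on $L^2$. Also $\|f_\rho\|_2\lesssim\rho^{\nu/2}$. Hence the range $|k|>k_0$ contributes $O(\rho^{-m})$ in $L^2$ to both integrals, for each $m$. The remaining range $|k|\leq k_0$ is empty unless $\rho\geq2$.

\noindent{\bf Step 2} (the junction) Let $|k|\leq k_0$ and $u:=R(k)f_\rho$, and let $c$ be the mean of $u$ on $U$. By the symmetry of the resolvent and \eqref{J},
$$\Bigl|\int ug\,d\mu\Bigr|=\Bigl|\int f_\rho\,R(k)g\,d\mu\Bigr|\lesssim(\rho|k|)^a[g]_k.$$
We use this for all $g$ with mean zero and for $g=k^2{\bf 1}_U$, and obtain
\begin{equation}\label{osc}
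\|u-c\|_{L^1(U)}+|k|^2|c|\lesssim(\rho|k|)^a.
\end{equation}
By Lemma \ref{symbol} (i) and Step 1, the distance in $L^1(U)$ from $F^\rho(\sqrt L)f$ to its mean is therefore
$$\lesssim\int_{|k|\leq k_0}(\rho|k|)^{-b}|k|\,d\tau+\rho^{-1}\lesssim\rho^{-\delta}.$$
Summing over $\rho$ proves (i).

On $U$ we have $(L+k^2)(u-c)=f_\rho-k^2c$ and $|f_\rho|\lesssim1$. So \eqref{interior} and \eqref{osc} show that the $C^1$ norm of $u-c$ on $\{\jp{x}\leq2\}$ is $\lesssim(\rho|k|)^a$. Let $g(k,\cdot)$ be the source $g_i$ given by Lemma \ref{collapse} for $f_\rho$ and this $c$. It is supported in the compact set $Z:=\{z\in M_i:\jp{z}\leq2\}$, and $|g(k,z)|\lesssim(\rho|k|)^a$. Hence
\begin{equation}\label{amp}
|F^\rho(ik)g(k,z)|\lesssim(1+\rho|\tau|)^{-b}.
\end{equation}
Up to the error from Step 1, $T^\rho f$ coincides on $A_i(r)$ with
$$w:=\frac1\pi\int_{|k|\leq k_0}F^\rho(ik)\,kR_i(k)g(k,\cdot)\,d\tau.$$
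{\bf Step 3} (multipliers on one end) Let $r\leq2\rho$. We have
$$kR_i(k)=\int_0^\infty e^{-kt}\cos(t\sqrt{L_i})\,dt.$$
For $t\leq r/2$, the function $\cos(t\sqrt{L_i})g(k,\cdot)$ vanishes on $A_i(r)$. On this set we may thus insert a factor $\omega(t/r)$ in the integral, where $\omega$ is smooth, $\omega=0$ on $[0,1/4]$ and $\omega=1$ on $[1/2,\infty)$. Put
$$H(\tau):=\int_0^\infty\omega(t/r)e^{-(1/\rho+i\tau)t}dt.$$
Repeated integration by parts gives, for each $m$,
\begin{equation}\label{H}
|H(\tau)|\lesssim\rho\,(1+\rho|\tau|)^{-1}(1+r|\tau|)^{-m}.
\end{equation}
Thus, for $x\in A_i(r)$,
\begin{equation}\label{average}
w(x)=\int_ZB_z(\sqrt{L_i})(x,z)\,d\mu(z),
\end{equation}
where
$$B_z(\xi):=\frac1{2\pi}\int_{|k|\leq k_0}F^\rho(ik)g(k,z)\bigl(H(\tau-\xi)+H(\tau+\xi)\bigr)d\tau.$$

We estimate $B_z(\xi)$ for $\xi>0$ by \eqref{amp} and \eqref{H}. The range $|\tau|<\xi/2$ contributes
$$\lesssim\frac{\rho}{(1+\rho\xi)(1+r\xi)^m}\int_{|\tau|<\xi/2}\frac{d\tau}{(1+\rho|\tau|)^\delta}\lesssim(1+\rho\xi)^{-\delta}(1+r\xi)^{-m}.$$
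The range $|\tau|\geq\xi/2$ is empty if $\xi>1$. Otherwise it contributes
$$\lesssim(1+\rho\xi)^{-(b-\delta)}\sup_{v\in\R}\int_\R\frac{dt}{(1+|t-v|)(1+|t|)^\delta}\lesssim(1+\rho\xi)^{-\delta}(1+r\xi)^{-(b-2\delta)}.$$
Here the supremum is finite by H\"older's inequality, and we used $r\leq2\rho$. Since $(1+\rho\xi)^{-\delta}\leq(r/\rho)^\delta(r\xi)^{-\delta}$, we obtain
$$|B_z(\xi)|^2\lesssim\Bigl(\frac r\rho\Bigr)^{2\delta}\times\begin{cases}(r\xi)^{-2\delta}&\text{if }\xi\leq1/r,\\ (r\xi)^{-2(b-2\delta)}&\text{if }1/r\leq\xi\leq1,\\ (r\xi)^{-n-1}&\text{if }\xi>1.\end{cases}$$
In the same three ranges, Lemma \ref{basic} (i), (ii) and the volume growth bounds show that $V_i(r)\,e^i_z([0,\xi])$ is at most a constant times $(r\xi)^\varepsilon$, $(r\xi)^{n_*}$ and $(r\xi)^n$, respectively, for $z\in Z$. By the choice of $\delta$, the sum over dyadic intervals in $\xi$ converges, and
$$\int|B_z|^2de^i_z\lesssim(r/\rho)^{2\delta}V_i(r)^{-1}.$$

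We apply Minkowski's inequality to \eqref{average}. The error from Step 1 can be absorbed, because $V_i(r)\lesssim\rho^n$. The result is
$$\|T^\rho f\|_{L^2(A_i(r))}\lesssim(r/\rho)^\delta V_i(r)^{-1/2}.$$
Summing over dyadic $\rho\geq r/2$ proves (ii).
\end{proof}

\begin{proof}[Proof of Theorems \ref{product} and \ref{general}]
The $L^p$ bounds follow from the weak type $(1,1)$ bound by interpolation with $L^2$ and duality. By a smooth partition of unity and Proposition \ref{high}, we may assume that $F$ is supported in $[-k_0/2,k_0/2]$. In each case, the given norm of $F$ controls $\|F\|_{s',\infty}$ for some $s'>n_*/2+a$. In Theorem \ref{product} (ii) this follows from the Sobolev embedding on $\R$, with $n_*/2<s'<s-1/2$. We normalize $\|F\|_{s',\infty}=1$.

Let $f_0\in L^1\cap L^2$ with $\|f_0\|_1=1$. Put $G:=F/\psi$ and $f:=\psi(\sqrt L)f_0$, so that
$$v:=F(\sqrt L)f_0=G(\sqrt L)f.$$
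We have $\|G\|_{s',\infty}\lesssim1$. By Lemma \ref{basic} (v), Proposition \ref{low} applies to fixed multiples of $G$ and $f$.

\noindent{\bf Step 1} (the ends) The operator $G(\sqrt{L_i})$ is of weak type $(1,1)$. For general ends this is Theorem \ref{known} [I]. For product ends, $k_0^2<\lambda_i$ implies $G(\sqrt{L_i})=G(\sqrt{-\Delta_0})P$ in the notation of Lemma \ref{free}, and we apply Theorem \ref{known} [I] on $\R^{n_i}$, where $s'>n_i/2$.

Let $v_i:=v-G(\sqrt{L_i})(\chi_if)$ on $E_i$. For $\alpha>0$, Proposition \ref{low} (ii) and Chebyshev's inequality give
$$\mu\{x\in E_i:\jp{x}>4,\ |v_i(x)|>\alpha\}\lesssim\sum_r\min\Bigl\{V_i(r),\frac1{\alpha^2V_i(r)}\Bigr\}\lesssim\frac1\alpha.$$
The last inequality holds because $V_i(r)$ grows geometrically along dyadic $r$, by Lemma \ref{basic} (i). Hence
\begin{equation}\label{weak}
\mu\{x\in M:\jp{x}>4,\ |v(x)|>\alpha\}\lesssim1/\alpha.
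\end{equation}
{\bf Step 2} (the junction) Let $c$ be the mean of $v$ on $U$. By Proposition \ref{low} (i), $\|v-c\|_{L^1(U)}\lesssim1$. The set $A_1(4)$ lies in $U$ and has positive measure. By Chebyshev's inequality and \eqref{weak}, it contains a point where both $|v-c|\lesssim1$ and $|v|\lesssim1$. So $|c|\lesssim1$, and $\|v\|_{L^1(U)}\lesssim1$. Together with \eqref{weak}, this gives $\|v\|_{L^{1,\infty}(M)}\lesssim1$.
\end{proof}

\end{document}
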